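\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Maximal and reduced Roe algebras via Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

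\begin{abstract}
In \cite{SW}, \v{S}pakula and Willett proved that the maximal and reduced Roe algebras of a bounded geometry metric space have the same $K$-theory whenever the space coarsely embeds in Hilbert space, and likewise for uniform Roe algebras. We give a short proof that treats both cases at once. It shows that the kernel of the quotient map has zero $K$-theory, by joining a given unitary to the identity along an explicit path of invertibles. The path is built from Weyl operators and the resolvent of a Bott--Dirac operator on Fock space. No twisted Roe algebras, asymptotic morphisms, bivariant $K$-theory or assembly maps are needed.
\end{abstract}

\section{Introduction}

The regular representation of a countable group $G$ gives a surjection $\lambda:C^*_{max}(G)\to C^*_\lambda(G)$. It is injective only when $G$ is amenable, but Higson and Kasparov \cite{HK} showed that $K$-theory ignores its kernel in much greater generality.

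\begin{theorem}
For every a-T-menable group $G$, the map $\lambda$ is a $K$-theory isomorphism. \qed
\end{theorem}

There is a parallel picture for a metric space $X$ of bounded geometry. Its Roe algebra $C^*(X)$ and uniform Roe algebra $C^*_u(X)$ are quotients of the maximal versions that go back to Gong, Wang and Yu \cite{GWY}. These quotient maps are injective when $X$ has property A \cite[Proposition 1.3]{SW}, and by recent work of Fu, Li and Zhang \cite{FLZ} only then. The purpose of this note is to give a simple proof of the corresponding $K$-theoretic statement, which is the main result of \v{S}pakula and Willett \cite[Theorem 1.4]{SW}.

\begin{theorem}\label{main}
Suppose that a uniformly discrete metric space $X$ of bounded geometry admits a coarse embedding into a Hilbert space. Then both quotient maps
\[
\lambda:C^*_{u,max}(X)\to C^*_u(X)\quad\text{and}\quad \lambda:C^*_{max}(X)\to C^*(X)
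\]
induce isomorphisms on $K$-theory.
\end{theorem}

The proof in \cite{SW} adapts Yu's work \cite{Yu}. It constructs twisted Roe algebras from the $C^*$-algebra of a Hilbert space, and shows by cutting and pasting that their maximal and reduced norms agree. It then constructs Bott and Dirac asymptotic morphisms for both completions and computes their composition in non-separable $E$-theory. The same scheme is extended in \cite{GLWZ}. The non-uniform case also follows by comparing the maximal and reduced coarse Baum--Connes conjectures. Guo, Li and Wang \cite{GLW} take this route, even for spaces that embed in $\ell^p$, building on the finite-dimensional method of Willett and Yu \cite[Chapter 12]{WY}. That argument uses a reduction to sparse spaces, localisation algebras and, again, twisted Roe algebras.

We work instead with the kernel $J$ of $\lambda$, which consists of the elements whose matrix entries are all zero. Let $f$ be the coarse embedding. We multiply the $(x,y)$ entry of a matrix by the Weyl operator $W(t(f(x)-f(y)))$ on Fock space, and pair a unitary $u\in1+J$ with the graph projection of a Bott--Dirac operator. This gives a path of invertibles $w_t$ that starts at $u$. Up to a small error, only vectors of degree $O(t^2)$ contribute to $w_t-1$, and on these vectors the Weyl operators belonging to distant pairs of points tend to zero. For large $t$, therefore, only the entries of $u-1$ within a fixed distance of the diagonal matter. Those entries are zero, so $w_t\to1$. Apart from basic $C^*$-algebra $K$-theory, the results we quote are Brown's theorem on full corners and the standard identities for Weyl operators.

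Several ingredients are borrowed. The operator is that of Higson, Kasparov and Trout \cite{HKT,HK}, written in Fock coordinates. Making its resolvent compact by increasing weights is also their idea, and the subspaces that carry the weights are essentially those of \cite{Yu}. Localisation in the semiclassical limit is central to \cite[Chapter 12]{WY}. The closest precedents for our vanishing estimate are the equality of norms on the twisted algebra in \cite[Section 3]{SW} and the asymptotic equality of ghostly and geometric twisted ideals in \cite{GLW}. The contribution here is to apply the operator directly to $J$, in the manner of a Lichnerowicz vanishing argument, so that nothing has to be factored through a twisted algebra.

The paper is arranged as follows. Section \ref{defsec} fixes notation. Section \ref{cornersec} realises $J$ as a full corner of a larger algebra $I$, in which the homotopy will take place. Section \ref{focksec} contains the estimates on Fock space, and Section \ref{proofsec} proves Theorem \ref{main}.

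\begin{remark}
One can also approach Theorem \ref{main} through the coarse groupoid \cite{STY} and Tu's theorem that a-T-menable groupoids are $K$-amenable \cite{Tu}; see \cite[Remark 1.5]{SW} for this route and the countability issues it raises. It moves the work into Tu's theorem, whose proof is a groupoid version of the whole Higson--Kasparov construction. We do not use it.
\end{remark}

\subsection{Definitions and notation}\label{defsec}

Throughout, $(X,d)$ is a uniformly discrete metric space of \emph{bounded geometry}: for each $r$, closed balls of radius $r$ have at most $n_r<\infty$ points. We fix a \emph{coarse embedding} $f$ of $X$ into a real Hilbert space. Thus $\|f(x)-f(y)\|$ is bounded on each set $\{(x,y)\mid d(x,y)\le r\}$, and tends to infinity uniformly as $d(x,y)\to\infty$. Every positive multiple of $f$ is again a coarse embedding.

\begin{definition}
Let $D$ be a $C^*$-algebra. An $X$-by-$X$ matrix $a$ over $D$ has \emph{propagation at most $r$} if $a(x,y)=0$ for $d(x,y)>r$. We write $\C[X;D]$ for the $*$-algebra of matrices of finite propagation such that $\|a\|_\infty:=\sup_{x,y}\|a(x,y)\|$ is finite. A \emph{partial bijection} is a subset of $X\times X$ that meets each row and each column at most once.
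\end{definition}

The next lemma is standard; compare \cite[Section 3]{GWY}.

\begin{lemma}\label{basic}
For each $r$, the set $\{(x,y)\mid d(x,y)\le r\}$ is a disjoint union of $C_r:=2n_r$ partial bijections. If $a\in\C[X;D]$ has propagation at most $r$, then $\|\pi(a)\|\le C_r\|a\|_\infty$ for every $*$-representation $\pi$ of $\C[X;D]$.
\end{lemma}

\begin{proof}
A pair in this set shares a row or column with fewer than $2n_r$ others, so a greedy colouring gives the partition. If $a$ is supported on a partial bijection, then $a^*a$ lies in the diagonal $C^*$-algebra $\ell^\infty(X;D)$, where it has norm $\|a\|_\infty^2$. Hence $\|\pi(a)\|\le\|a\|_\infty$ in this case, and the general case follows by summing.
\end{proof}

We may therefore complete $\C[X;D]$ in the norm $\|a\|=\sup_\pi\|\pi(a)\|$ to get $C^*_{max}(X;D)$. If $D\subseteq\cB(\cH)$, let $\lambda$ be the representation on $\ell^2(X;\cH)$ by matrix multiplication. It shows that $\|a\|_\infty\le\|a\|$. So every element of $C^*_{max}(X;D)$ has matrix entries, defined by continuity, and it lies in the kernel of $\lambda$ exactly when they all vanish.

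\begin{notation}
Let $\cH$ be $\C$ or $\ell^2(\mathbb N)$, and put
\[
\cA=\C[X;\cK(\cH)],\qquad A=C^*_{max}(X;\cK(\cH)),\qquad J=\{a\in A\mid a(x,y)=0\text{ for all }x,y\}.
\]
For $\cH=\C$ the map $A\to\lambda(A)$ is the first quotient in Theorem \ref{main}, and for $\cH=\ell^2(\mathbb N)$ it is the second. By the six-term exact sequence, the theorem is equivalent to $K_*(J)=0$.
\end{notation}

\section{The kernel as a full corner}\label{cornersec}

Let $\cF$ be a Hilbert space and $p\in\cB(\cF)$ a rank one projection; both will be specified in Section \ref{focksec}. Put
\[
\cM=\C[X;\cB(\cH\otimes\cF)],\qquad M=C^*_{max}(X;\cB(\cH\otimes\cF)).
\]
A bounded family $(k_x)_{x\in X}$ in $\cB(\cF)$ is regarded as the diagonal element of $M$ with entries $1\otimes k_x$, and a single operator as a constant family. The formula $\iota(a)(x,y)=a(x,y)\otimes p$ defines a $*$-homomorphism $\iota:A\to M$. Let $U$ be the closed ideal of $M$ generated by $\iota(A)$, and let $I$ be the ideal of $M$ consisting of those elements of $U$ whose entries all vanish.

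We use the following form of Brown's theorem \cite{Brown}.
\begin{quote}
\emph{If $p$ is a projection in the multiplier algebra of a $C^*$-algebra $B$, and $BpB$ has dense span in $B$, then the inclusion $pBp\to B$ induces an isomorphism on $K$-theory.}
\end{quote}
The general case follows from the separable one by continuity of $K$-theory, since $B$ is the directed union of the separable $p$-invariant $C^*$-subalgebras in which $p$ is full.

The lemma below takes the place of the Morita equivalence of \cite[Section 4.2]{SW}. A sum-of-squares argument like the one in its proof appears in \cite[Section 2.2]{FLZ}.

\begin{lemma}\label{corner}
\begin{enumerate}
\item[(a)] The map $\iota:J\to I$ induces an isomorphism on $K$-theory.
\item[(b)] If $b\in\cA$, and $(k_{xy})$ is a bounded family in $\cB(\cF)$ of uniformly bounded rank, then the matrix with entries $b(x,y)\otimes k_{xy}$ belongs to $U$.
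\end{enumerate}
\end{lemma}

\begin{proof}
(a) We first show that $\iota$ is isometric on $A$. Fix a self-adjoint $b\in\cA$ and a state $\varphi$ of $A$. Since $\iota(b)\cM\iota(b)\subseteq\iota(\cA)$, and $\iota$ is injective on $\cA$, we can define
\[
\psi(m)=\varphi\bigl(\iota^{-1}(\iota(b)\,m\,\iota(b))\bigr),\qquad m\in\cM.
\]
This functional is positive. Indeed, by Lemma \ref{basic} we can write $\xi:=m\,\iota(b)$ as $\sum_{j=1}^n\xi_jv_j$, where each $v_j$ is the $0$--$1$ matrix of a partial bijection and each $\xi_j$ is diagonal, with non-zero entries taken from those of $\xi$. The Gram matrix $(\xi_i^*\xi_j)$ is positive in the $C^*$-algebra $M_n(\ell^\infty(X;\cK(\cH)\otimes p))$. If $(s_{ij})$ is its square root, then $\xi^*\xi=\sum_kc_k^*c_k$ with $c_k=\sum_js_{kj}v_j\in\iota(\cA)$. Hence $\psi(m^*m)\ge0$.

The GNS representation of $\psi$ is by bounded operators, because $\cM$ is spanned by elements $m$ supported on partial bijections, and for these $\|m\|_\infty^2-m^*m$ is the square of a self-adjoint diagonal element. Thus $|\psi(m)|\le\psi(1)\|m\|$ for all $m\in\cM$. Taking $m=\iota(b)$ and the supremum over $\varphi$ gives $\|b\|^3\le\|b\|^2\|\iota(b)\|$. By the $C^*$-identity, $\iota$ is isometric.

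Now $p\,\cM\iota(\cA)\cM\,p\subseteq\iota(\cA)$, so $pUp=\iota(A)$. Looking at entries gives $pIp=\iota(J)$. Finally, $I$ lies in the closed span of $MpM$, so $I=I^3$ is the closed span of $IpI$. Brown's theorem now applies.

(b) By Lemma \ref{basic} and the singular value decomposition, we may assume that $b$ is supported on a partial bijection and that each $k_{xy}$ has rank at most one. On the support of $b$ we can then write $k_{xy}=s_x\,p\,s'_y$ for bounded families $s$ and $s'$. The matrix in question is $s\,\iota(b)\,s'$.
\end{proof}

\section{The Bott--Dirac operator on Fock space}\label{focksec}

\subsection{Weyl operators}

Let $V$ be the algebraic span of $f(X)$. Let $\cF_0=S(V_\C)\otimes\Lambda(V_\C)$ be the algebra of complex polynomials in commuting variables $z_v$ and anticommuting variables $\theta_v$, both depending linearly on $v\in V$. It carries the usual Fock inner product, which we take to be linear in the first argument: for any orthonormal basis $(v_j)$ of $V$, with $z_j=z_{v_j}$ and $\theta_j=\theta_{v_j}$, the monomials $\prod_jz_j^{m_j}\cdot\theta_{j_1}\cdots\theta_{j_l}$ are orthogonal and have squared norm $\prod_jm_j!$. Let $\cF$ be the completion. We write
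\begin{itemize}
\item $p$ for the projection onto the constants;
\item $\gamma$ for the grading by the parity of the degree in $\theta$, and $q=(1-\gamma)/2$;
\item $N$ for the operator of multiplication by the total degree;
\item $P_\rho$ for the projection onto the closed span of the polynomials of degree at most $\rho^2$.
\end{itemize}

We also write $z_v$ and $\theta_v$ for the operators of left multiplication on $\cF_0$. The adjoint $z_v^*$ is differentiation in the direction $v$, so that $[z_v^*,z_v]=\|v\|^2$ and $\|z_v^*\xi\|\le\|v\|\,\|N^{1/2}\xi\|$. The Clifford operator $c(v)=\theta_v+\theta_v^*$ is self-adjoint with square $\|v\|^2$.

The operator $z_v-z_v^*$ is essentially skew-adjoint, and the \emph{Weyl operator} $W(v)$ is its exponential. It is unitary and commutes with $\gamma$. For $v,w\in V$ and $\xi,\eta\in\cF_0$ one has
\begin{equation}\label{weyl}
W(v)W(w)=W(v+w),\qquad
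\langle W(v)\xi,\eta\rangle=e^{-\|v\|^2/2}\langle e^{-z_v^*}\xi,e^{z_v^*}\eta\rangle .
\end{equation}
The exponential series here terminate. These are the usual identities for the Bargmann--Fock representation, in which $(W(v)\xi)(z)=e^{-\|v\|^2/2}e^{z\cdot v}\xi(z-v)$; see for example \cite[Section 1.6]{Folland}. Only finitely many variables are involved in each of them.

\begin{lemma}\label{weylest}
For $v\in V$ and $\rho>0$,
\[
\|P_\rho W(v)P_\rho\|\le e^{2\rho\|v\|-\|v\|^2/2}
\qquad\text{and}\qquad
\|P_\rho(W(v)-1)\|\le2(\rho+1)\|v\|.
\]
\end{lemma}

\begin{proof}
The operator $z_v^*$ preserves the polynomials of degree at most $\rho^2$, and has norm at most $\rho\|v\|$ on them. The first estimate follows from this and \eqref{weyl}. For such a polynomial $\xi$ we also have $\|z_v\xi\|^2=\|z_v^*\xi\|^2+\|v\|^2\|\xi\|^2$. By the spectral theorem,
\[
\|(W(v)^*-1)\xi\|\le\|(z_v-z_v^*)\xi\|\le2(\rho+1)\|v\|\,\|\xi\|,
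\]
and the second estimate follows on taking adjoints.
\end{proof}

\begin{definition}
Let $L:V\to V$ be a symmetric linear map. The \emph{Bott--Dirac operator} $Q(L)$ is the odd derivation of $\cF_0$ determined by $z_v\mapsto\theta_{Lv}$ and $\theta_v\mapsto z_{Lv}$. In coordinates,
\[
Q(L)=\sum_{i,j}\langle Lv_j,v_i\rangle\,(\theta_iz_j^*+z_j\theta_i^*).
\]
\end{definition}

Thus $Q(L)$ is symmetric, depends linearly on $L$, preserves total degree and anticommutes with $\gamma$. Its square is an even derivation, given on generators by
\begin{equation}\label{square}
Q(L)^2z_v=z_{L^2v},\qquad Q(L)^2\theta_v=\theta_{L^2v}.
\end{equation}

\begin{lemma}\label{dirac}
Let $\xi,\eta\in\cF_0$ and $v\in V$.
\begin{enumerate}
\item[(a)] If $L$ is bounded, then $\|Q(L)\xi\|\le\|L\|\,\|N^{1/2}\xi\|$.
\item[(b)] $\langle W(v)\xi,Q(L)\eta\rangle=\langle W(v)(Q(L)+c(Lv))\xi,\eta\rangle$.
\end{enumerate}
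\end{lemma}

\begin{proof}
(a) Regard polynomials of degree $n$ as $n$-tensors. By \eqref{square}, $Q(L)^2$ acts on them as the sum of $n$ copies of $L^2$, one in each factor. It therefore has norm at most $n\|L\|^2$ there.

(b) Write $Q=Q(L)$. The derivation property gives $[Q,z_v]=\theta_{Lv}$, and so $[z_v^*,Q]=\theta_{Lv}^*$. Since $z_v^*$ commutes with $\theta_{Lv}$ and $\theta_{Lv}^*$, it follows that $e^{\pm z_v^*}Q=(Q\pm\theta_{Lv}^*)e^{\pm z_v^*}$. Hence
\[
\langle e^{-z_v^*}\xi,e^{z_v^*}Q\eta\rangle
=\langle(Q+\theta_{Lv})e^{-z_v^*}\xi,e^{z_v^*}\eta\rangle
=\langle e^{-z_v^*}(Q+\theta_{Lv}^*+\theta_{Lv})\xi,e^{z_v^*}\eta\rangle .
\]
Now apply \eqref{weyl}.
\end{proof}

\subsection{Weights and resolvents}\label{weightsec}

Let $r,\epsilon>0$ be given. Replacing $f$ by a positive multiple, which does not change $V$, we arrange that
\begin{equation}\label{small}
\|f(x)-f(y)\|\le\epsilon\quad\text{whenever }d(x,y)\le r .
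\end{equation}
For $x\in X$, put $V_0(x)=0$ and $V_n(x)=\Span\{f(y)\mid d(x,y)\le nr\}$ for $n\ge1$. These subspaces increase to $V$, and $\dim V_n(x)$ is bounded independently of $x$. Define $L_x:V\to V$ to be multiplication by $1+\epsilon n$ on $V_{n+1}(x)\ominus V_n(x)$, for each $n\ge0$. Equivalently,
\[
\langle L_xv,v\rangle=\|v\|^2+\epsilon\sum_{n\ge1}\dist(v,V_n(x))^2 .
\]
Suppose that $d(x,y)\le r$. Then $V_n(y)\subseteq V_{n+1}(x)$ for all $n$, so $\langle L_xv,v\rangle\le\langle L_yv,v\rangle+\epsilon\|v\|^2$. The same holds with $x$ and $y$ exchanged. As $f(x)$ and $f(y)$ lie in $V_1(x)$, we conclude that
\begin{equation}\label{weights}
\|L_x-L_y\|\le\epsilon\quad\text{and}\quad L_x(f(x)-f(y))=f(x)-f(y)\qquad\text{whenever }d(x,y)\le r.
\end{equation}

Put $Q_x=Q(L_x)$, and choose an orthonormal basis of $V$ made of eigenvectors of $L_x$. By \eqref{square}, each monomial is an eigenvector of $Q_x^2$. Its eigenvalue is the sum, over its factors, of the squares of the corresponding eigenvalues of $L_x$. In particular $Q_x^2\ge N$. A monomial with eigenvalue at most $R$ has degree at most $R$, and involves only variables from $V_{n+1}(x)$ with $n\le\sqrt R/\epsilon$. So \emph{the number of such monomials is bounded independently of $x$}.

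The joint eigenspaces of $Q_x^2$ and $N$ are thus finite-dimensional, and they are $Q_x$-invariant. Hence $\cF_0$ is spanned by an orthonormal family of joint eigenvectors of $Q_x$ and $N$. One of them is the constant $1$, which $Q_x$ annihilates. Any other has some degree $n\ge1$ and a $Q_x$-eigenvalue $\mu$ with $\mu^2\ge n$. For $t\ge0$, let $R_t(x)$ be the contraction of $\cF$ that fixes $1$ and multiplies each of the other eigenvectors by $t/(t-i\mu)$. Then
\[
R_0(x)=p,\qquad R_t(x)=(1-iQ_x/t)^{-1}\quad\text{for }t>0,
\]
and both $R_t(x)$ and its adjoint preserve $\cF_0$.

\begin{proposition}\label{resolvent}
The following hold for all $s,t\ge0$, $\rho>0$ and $x,y\in X$.
\begin{enumerate}
\item[(a)] The operator $q+\gamma R_t(x)$ is a projection.
\item[(b)] $\|R_t(x)-R_s(x)\|\le|t-s|$ and $\|R_t(x)(1-P_\rho)\|\le t/\rho$.
\item[(c)] For fixed $t$, the family $(R_t(x))_{x\in X}$ is a uniform limit of families of uniformly bounded rank.
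\item[(d)] If $d(x,y)\le r$ and $v=f(x)-f(y)$, then $\|R_t(x)W(tv)-W(tv)R_t(y)\|\le2\epsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
The operator $2R_t(x)-1$ is unitary, and $\gamma R_t(x)\gamma=R_t(x)^*$. So $\gamma(2R_t(x)-1)$ is a self-adjoint unitary. It equals $2(q+\gamma R_t(x))-1$, which gives (a).

For $|\mu|\ge1$, the function $t\mapsto t/(t-i\mu)$ has derivative of modulus at most $1$, and is itself bounded in modulus by $t/|\mu|$. This gives (b). Together with the count of monomials above, it also gives (c).

In (d) we may assume that $t>0$. Write $W=W(tv)$. Given unit vectors $\xi,\eta\in\cF_0$, put $\xi'=R_t(y)\xi$ and $\eta'=R_t(x)^*\eta$, so that $\xi=(1-iQ_y/t)\xi'$ and $\eta=(1+iQ_x/t)\eta'$. By Lemma \ref{dirac}(b) and \eqref{weights},
\begin{align*}
\langle(R_t(x)W-WR_t(y))\xi,\eta\rangle
&=\tfrac it\bigl(\langle W\xi',Q_x\eta'\rangle-\langle WQ_y\xi',\eta'\rangle\bigr)\\
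&=\tfrac it\bigl\langle W\bigl(Q(L_x-L_y)+t\,c(v)\bigr)\xi',\eta'\bigr\rangle .
\end{align*}
By Lemma \ref{dirac}(a) and \eqref{weights},
\[
\|Q(L_x-L_y)\xi'\|\le\epsilon\|N^{1/2}\xi'\|\le\epsilon\|Q_y\xi'\|\le\epsilon t,
\]
while $\|c(v)\|\le\epsilon$ by \eqref{small}. As $\|\xi'\|,\|\eta'\|\le1$, this proves (d).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofsec}

Let $M$, $U$, $I$ and $\iota$ be as in Section \ref{cornersec}, for the space $\cF$ and projection $p$ of Section \ref{focksec}. Everything we need is collected in the next statement.

\begin{theorem}\label{deform}
Let $S\subseteq J$ be compact and let $\delta>0$. There are $*$-homomorphisms $\pi_t:A\to M$ whose ranges commute with $\gamma$, and contractions $R_t\in M$, indexed by $t\in[0,\infty)$, with the following properties.
\begin{enumerate}
\item[(1)] Each $e_t:=q+\gamma R_t$ is a projection, and $R_0\pi_0(a)=\iota(a)$ for all $a\in A$.
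\item[(2)] $\|[e_t,\pi_t(a)]\|<\delta$ for all $a\in S$ and all $t$.
\item[(3)] For every $a\in J$, the function $t\mapsto R_t\pi_t(a)$ belongs to $C_0([0,\infty),I)$.
\end{enumerate}
\end{theorem}

We deduce the main theorem from this before proving it.

\begin{proof}[Proof of Theorem \ref{main}]
We must show that $K_*(J)=0$. A class in $K_1(J)$ is represented by a unitary $1+a$ with $a\in M_n(J)$. Apply Theorem \ref{deform} with $\delta=1/n$ and with $S$ the set of the $n^2$ components of $a$. We amplify all maps and elements to $n$-by-$n$ matrices without changing the notation. Define
\[
w_t=(1+e_t\pi_t(a))\,(1+q\,\pi_t(a^*))\in M_n(M).
\]

Both factors are invertible. The second is unitary, with inverse $1+q\,\pi_t(a)$, because $q$ commutes with the range of $\pi_t$. The first is $e_tu_t+1-e_t$, where $u_t=1+\pi_t(a)$ is unitary. With respect to $e_t$ it is upper triangular, with diagonal blocks $e_tu_te_t$ and $1-e_t$. By (2) we have $\|[e_t,u_t]\|<1$. Hence $e_tu_t^*e_tu_te_t$ and $e_tu_te_tu_t^*e_t$ are both at distance less than $1$ from $e_t$, and so $e_tu_te_t$ is invertible in its corner.

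Substituting $e_t=q+\gamma R_t$ into the definition gives
\begin{equation}\label{path}
w_t=1+\gamma R_t\pi_t(a)+\gamma R_t\pi_t(aa^*)\,q .
\end{equation}
By (3), $w_t$ is a continuous path in $1+M_n(I)$ that converges to $1$ as $t\to\infty$. Since $I$ is an ideal of $M$, the inverses also lie in $1+M_n(I)$. By (1) and the relations $\gamma p=p$ and $pq=0$, the path starts at $w_0=1+\iota(a)$. Thus $\iota_*[1+a]=0$ in $K_1(I)$, and Lemma \ref{corner}(a) shows that $[1+a]=0$.

A class in $K_0(J)\cong K_1(C_0(\R,J))$ is represented by a unitary $1+a$ with $a\in C_0(\R,M_n(J))$. Let $S$ be the compact set consisting of $0$ and the components of all values of $a$, and perform the same construction pointwise on $\R$. The map $b\mapsto(R_t\pi_t(b))_{t\ge0}$ is a linear contraction from $J$ to $C_0([0,\infty),I)$, so \eqref{path} defines an invertible element of $1+C_0([0,\infty)\times\R,M_n(I))$. Again $\iota_*[1+a]=0$, and hence $[1+a]=0$.
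\end{proof}

\begin{proof}[Proof of Theorem \ref{deform}]
By compactness, there is $r>0$ such that every $a\in S$ is within $\delta/4$ of some $b\in\cA$ of propagation at most $r$. Choose $\epsilon>0$ with
\[
2\epsilon\,C_r\Bigl(\delta+\sup_{a\in S}\|a\|\Bigr)<\delta/2,
\]
and carry out the construction of Section \ref{weightsec}, including the rescaling of $f$, for this $r$ and $\epsilon$. Let $R_t\in M$ be the diagonal element $(R_t(x))_{x\in X}$. Put $v_{xy}=f(x)-f(y)$ and
\[
\pi_t(a)(x,y)=a(x,y)\otimes W(tv_{xy}).
\]
By \eqref{weyl} this is a $*$-homomorphism $\cA\to\cM$ whose range commutes with $\gamma$. It extends to $A$ by maximality, and the formula for its entries persists by continuity. Property (1) follows from Proposition \ref{resolvent}(a) and $R_0=p$.

\medskip\noindent\emph{Commutators.}
Let $a\in S$ and choose $b$ as above. The entries of $[R_t,\pi_t(b)]$ are
\[
b(x,y)\otimes\bigl(R_t(x)W(tv_{xy})-W(tv_{xy})R_t(y)\bigr).
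\]
Proposition \ref{resolvent}(d) and Lemma \ref{basic} therefore give
\[
\|[e_t,\pi_t(a)]\|=\|[R_t,\pi_t(a)]\|\le2\|a-b\|+2\epsilon\,C_r\|b\|<\delta .
\]
This is (2). The remaining three steps prove (3).

\medskip\noindent\emph{Range.}
For $b\in\cA$, Proposition \ref{resolvent}(c) and Lemmas \ref{basic} and \ref{corner}(b) show that $R_t\pi_t(b)\in U$. By density, $R_t\pi_t(a)\in U$ for all $a\in A$. If $a\in J$, then the entries of this element vanish, so it lies in $I$.

\medskip\noindent\emph{Continuity.}
By density it is enough to show that $t\mapsto R_t\pi_t(b)$ is continuous for $b\in\cA$. Proposition \ref{resolvent}(b) gives, for every $\rho>0$,
\[
\|R_t\pi_t(b)-R_s\pi_s(b)\|\le\bigl(|t-s|+2s/\rho\bigr)\|b\|+\|P_\rho(\pi_t(b)-\pi_s(b))\| .
\]
The matrix in the last term has entries $b(x,y)\otimes P_\rho\bigl(W((t-s)v_{xy})-1\bigr)W(sv_{xy})$, and $\|v_{xy}\|$ is bounded on the support of $b$. By Lemmas \ref{weylest} and \ref{basic}, this term tends to zero as $t\to s$. Now let $\rho\to\infty$.

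\medskip\noindent\emph{Vanishing at infinity.}
Fix $\kappa>0$. We claim that
\begin{equation}\label{vanish}
\lim_{t\to\infty}\|P_{\kappa t}\,\pi_t(a)\,P_{\kappa t}\|=0\qquad\text{for all }a\in J .
\end{equation}
As $f$ is a coarse embedding, there is $l$ such that $\|v_{xy}\|\ge6\kappa$ whenever $d(x,y)>l$. For these pairs, Lemma \ref{weylest} gives
\begin{equation}\label{far}
\|P_{\kappa t}W(tv_{xy})P_{\kappa t}\|\le\exp\bigl(-t^2\|v_{xy}\|(\tfrac12\|v_{xy}\|-2\kappa)\bigr)\le e^{-6\kappa^2t^2}.
\end{equation}
Take any $b\in\cA$, and write $b=b_0+b_1$, where $b_0$ consists of the entries with $d(x,y)\le l$. Since $b_1$ has finite propagation, \eqref{far} and Lemma \ref{basic} show that $P_{\kappa t}\pi_t(b_1)P_{\kappa t}\to0$. Since the entries of $a$ are zero,
\[
\|b_0\|\le C_l\|b\|_\infty=C_l\|b-a\|_\infty\le C_l\|b-a\| .
\]
Consequently
\[
\limsup_{t\to\infty}\|P_{\kappa t}\,\pi_t(a)\,P_{\kappa t}\|\le(1+C_l)\|a-b\| .
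\]
The number $l$ does not depend on $b$, so letting $b\to a$ proves \eqref{vanish}.

Finally, for $a\in J$ and $t>0$, Proposition \ref{resolvent}(b) and the $C^*$-identity give
\[
\|R_t\pi_t(a)\|\le\frac{\|a\|}{\kappa}+\|P_{\kappa t}\,\pi_t(aa^*)\,P_{\kappa t}\|^{1/2}.
\]
Let $t\to\infty$, using \eqref{vanish} for $aa^*$, and then let $\kappa\to\infty$. This shows that $R_t\pi_t(a)\to0$, and completes the proof.
\end{proof}

\end{document}
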